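# Many-body T-matrix of a trapped two-dimensional Bose–Einstein condensate: a closed form at all temperatures within the gapless Hartree–Fock–Bogoliubov formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** At finite temperature the local density approximation to the many-body T-matrix of a two-dimensional condensate diverges in the infra-red. Previous treatments omit the phonons, choose a cutoff by hand, or sum the trap modes numerically. We evaluate the mode sum of the gapless Hartree–Fock–Bogoliubov theory analytically, for any trap in which the condensate varies slowly. The result is the local Bogoliubov integral with a definite, position-dependent cutoff, fixed by a static Green function of the condensate density. It contains no fitted parameter, and we prove an error bound that covers every temperature. For a harmonic trap in the Thomas–Fermi limit we find the cutoff explicitly, together with the leading correction due to the discreteness of the spectrum.

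## 1. Introduction

Two slow atoms moving in a plane have a scattering amplitude that vanishes logarithmically with their energy. The coupling parameter of a two-dimensional Bose–Einstein condensate is therefore set by the surrounding gas, through the many-body T-matrix. In the gapless Hartree–Fock–Bogoliubov (HFB) theories G1 and G2, this T-matrix is obtained from the anomalous average (Proukakis *et al* 1998, Hutchinson *et al* 2000).

For a homogeneous gas at zero temperature, Lee *et al* (2002) found $T_{\rm mb}=T_{\rm 2b}(-\mu)$. At finite temperature the phonons make the corresponding integral diverge. Al Khawaja *et al* (2002) and Rajagopal *et al* (2004) obtained finite T-matrices by using a Hartree–Fock spectrum, which has no phonons. Gies, Lee and Hutchinson (2005) kept the phonons by solving the G2 equations numerically for 2000 trapped atoms, with one coupling fitted at zero temperature. They found a stronger thermal suppression than the Hartree–Fock formula predicts, and identified the scattering problem in the trap as the obstacle to an analytical treatment.

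The ultra-violet part of that problem can be handled without a fit by a zero-range pseudopotential (Olshanii and Pricoupenko 2002, Pricoupenko 2004). In the infra-red, the semi-classical HFB equations fail (Fernández and Mullin 2002, Gies *et al* 2004). A trap is known to supply a momentum cutoff of the order of its inverse size (Petrov *et al* 2000), and such cutoffs remain in use (Velasco *et al* 2026). That estimate leaves the factor inside a logarithm undetermined. Boettcher and Holzmann (2016) went beyond the local density approximation for the phase correlations of a harmonically trapped gas, within a classical phase-only model that needs a short-distance cutoff.

In this work we start from the full Bogoliubov–de Gennes equations and determine the T-matrix, including the constants in both logarithms, with a controlled remainder. To our knowledge no such result has been given before. Treating the zero Matsubara frequency separately is a standard device, and regularized Green functions play a related role for trapped one-dimensional gases (Brun and Dubail 2018).

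Section 2.1 summarizes the formalism. The main result, equations (10) and (11), is stated in Section 2.2 and proved in Section 2.3. In Section 3 we evaluate it for a harmonic trap and compare it with earlier expressions at zero and finite temperatures.

## 2. Theory

### 2.1. Gapless Hartree–Fock–Bogoliubov formalism

We set $k_{\rm B}=1$. In both G1 and G2 the order parameter obeys

$$A\Psi_0=0,\qquad A=-\frac{\hbar^2\nabla^2}{2m}+U_{\rm trap}-\mu+\Delta+2g_{\rm exc}\tilde n,\qquad \Delta=T_{\rm mb}\,n_c. \tag{1}$$

Here $n_c=\Psi_0^2$, $\tilde n$ is the non-condensate density and $\Delta(\mathbf r)$ is the pair field. We only use the fact that $A$ is a Schrödinger operator with a locally bounded confining potential and ground state $\Psi_0>0$. The choice of $g_{\rm exc}$, which distinguishes G1 from G2, therefore plays no role.

Let $N_0=\int n_c$, $\phi=\Psi_0/\sqrt{N_0}$, $Q=1-|\phi\rangle\langle\phi|$ and $B=A+2\Delta$. We take the quasiparticle amplitudes real and orthogonal to the condensate (Castin and Dum 1998, Morgan 2000). The combinations $f_i^\pm=u_i\pm v_i$ satisfy

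$$Af_i^+=E_if_i^-,\qquad QBf_i^-=E_if_i^+,\qquad \langle f_i^+,f_i^-\rangle=1. \tag{2}$$

The levels are populated according to $f_{\rm B}(E)=(e^{E/T}-1)^{-1}$.

#### 2.1.1. Renormalization of the anomalous average

The only scattering input is the energy $E_b$ in the two-body T-matrix,

$$T_{\rm 2b}(-E)=\frac{4\pi\hbar^2/m}{\ln(E_b/E)}. \tag{3}$$

In the notation of Gies *et al* (2005), $E_b=4\hbar^2/ma_{\rm 2D}^2$. Its value under tight axial confinement is given by Petrov and Shlyapnikov (2001).

Let $d$ be a smooth, non-negative, radial function of unit integral, centred at $\mathbf r$ and obtained by scaling a fixed profile to radius $\sigma$. Its Fourier transform about $\mathbf r$ is $\hat d$. With the signs in (2), the smeared anomalous average is

$$\tilde m_\sigma=-\sum_i\big(2f_{\rm B}(E_i)+1\big)\langle d,u_i\rangle\langle d,v_i\rangle. \tag{4}$$

Write $\int_k=\int {\rm d}^2k/(2\pi)^2$ and $\epsilon_k=\hbar^2k^2/2m$. For any reference energy $E_*>0$, the coupling $g=T_{\rm 2b}(-E_*)$ is related to the bare coupling by $1/g=1/g_0+\int_k\hat d^{\,2}/(2\epsilon_k+E_*)$. Eliminating $g_0$ from $\Delta=g_0(n_c+\tilde m_\sigma)$ gives $T_{\rm mb}=g(1+\tilde m^R/n_c)$, where

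$$\tilde m^R=\lim_{\sigma\to0}\Big[\tilde m_\sigma+\Delta(\mathbf r)\int_k\frac{\hat d^{\,2}}{2\epsilon_k+E_*}\Big]. \tag{5}$$

Equivalently,

$$T_{\rm mb}=\frac{4\pi\hbar^2}{mX},\qquad X=\ln\frac{E_b}{E_*}-\frac{4\pi\hbar^2}{m}\frac{\tilde m^R}{\Delta}. \tag{6}$$

This is the usual zero-range renormalization. The quantity $X$ does not depend on $E_*$, so no coupling remains to be fitted.

Equation (6) assigns a T-matrix to any background $(\Psi_0,\Delta)$. In a self-consistent solution this T-matrix equals $\Delta/n_c$. The estimate below holds whether or not the background is self-consistent.

### 2.2. Determination of the many-body T-matrix

#### 2.2.1. The infra-red cutoff

Define a length $\ell(\mathbf r)$ by the short-distance behaviour of the inverse of $A$ on the range of $Q$:

$$\frac{\hbar^2}{2m}(QA^{-1}Q)(\mathbf r,\mathbf r')=\frac1{2\pi}\ln\frac{\ell(\mathbf r)}{|\mathbf r-\mathbf r'|}+o(1). \tag{7}$$

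With Euler's constant $\gamma$, set

$$k_0=\frac{2e^{-\gamma}}{\ell},\qquad \epsilon_0=\frac{\hbar^2k_0^2}{2m},\qquad E_0=\sqrt{\epsilon_0(\epsilon_0+2\Delta)}. \tag{8}$$

The length $\ell$ depends only on the shape of $n_c$. Indeed, the left side of (7) is $\Psi_0(\mathbf r)\Psi_0(\mathbf r')\Theta(\mathbf r,\mathbf r')$, where

$$-\nabla\cdot(n_c\nabla\Theta)=\delta(\mathbf r-\mathbf r')-n_c/N_0,\qquad \int n_c\Theta\,{\rm d}^2r=0 .$$

For a radial condensate, let $F(r)$ be the fraction of it inside radius $r$. A source at the centre gives $-2\pi rn_c\,\partial_r\Theta=1-F$. Imposing the zero mean then yields

$$\ln\ell(0)=\lim_{r_1\to0}\Big[\ln r_1+n_c(0)\int_{r_1}^\infty\frac{(1-F)^2}{r\,n_c}\,{\rm d}r\Big]. \tag{9}$$

#### 2.2.2. The T-matrix and its error

Fix a point $\mathbf r$ with $\Delta(\mathbf r)>0$, and let $\xi=\hbar/\sqrt{2m\Delta(\mathbf r)}$ be the healing length there. We call the background *regular on the scale* $\rho\ge\xi$, with constant $M\ge1$, if the following conditions hold.

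1. Everywhere, $0\le\Delta\le M\Delta(\mathbf r)$.
2. On the disc of radius $\rho$ about $\mathbf r$, we have $\Delta\ge\Delta(\mathbf r)/M$, and the derivatives of $\Delta$ of order $p=1,2$ are bounded by $M\Delta(\mathbf r)/\rho^p$. On the same disc, $|\nabla^2\Psi_0|\le M\Psi_0/\rho^2$ and $\phi^2\le M/\rho^2$.
3. The length (7) satisfies $\rho/M\le\ell(\mathbf r)\le M\rho$.

No symmetry is required, and the condensate need not vary slowly at its edge. We verify these conditions for the harmonic trap in Section 3.1.

**Main result.** *For every regular background and every $T\ge0$, the limit (5) exists and*

$$\boxed{\;\frac{4\pi\hbar^2}{m\,T_{\rm mb}(\mathbf r)}=\ln\frac{E_b}{\Delta+\epsilon_0+E_0}+2\int_{E_0}^\infty\frac{f_{\rm B}(E)\,{\rm d}E}{\sqrt{E^2+\Delta^2}}+\mathcal R\;} \tag{10}$$

*with all quantities evaluated at $\mathbf r$. In terms of $\zeta=\xi/\rho$,*

$$|\mathcal R|\le C\zeta^2\Big(\frac{\Delta}{\zeta\Delta+T}+\frac T\Delta\Big), \tag{11}$$

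*where $C$ depends only on $M$.*

At fixed $T/\Delta>0$ the error is of second order in $\zeta$. Multiplying $k_0$ by a constant $\lambda$ would change (10) by $-(2T/\Delta)\ln\lambda$ as $\zeta\to0$. The numerical factor in (8) is thus the only one for which the error tends to zero.

### 2.3. Evaluation of the mode sum

In this section we move the origin to $\mathbf r$, denote position by $x$, and choose units with $\xi=\Delta(0)=1$. Then $A=-\nabla^2+V$, with $|V|\le M/\rho^2$ for $|x|\le\rho$. We take $\sigma<\rho/2$. The constants $C$ are independent of $\sigma$, $\rho$, $T$ and the frequency.

#### 2.3.1. Matsubara representation

Let $\psi_i$ be an orthonormal eigenbasis of $A^{1/2}BA^{1/2}$ on the range of $Q$, with eigenvalues $E_i^2$. Then $f_i^+=\sqrt{E_i}\,A^{-1/2}\psi_i$ and $f_i^-=A^{1/2}\psi_i/\sqrt{E_i}$ solve (2). Hence, with $B_Q=QBQ$,

$$G_\pm(\omega)\equiv\sum_i\frac{E_i|f_i^\pm\rangle\langle f_i^\pm|}{E_i^2+\omega^2},\qquad G_+=(A+\omega^2B_Q^{-1})^{-1},\qquad G_-=(B_Q+\omega^2A^{-1})^{-1}, \tag{12}$$

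where the inverses are taken on the range of $Q$.

Put $K_\pm=\langle d,G_\pm d\rangle$ and $K=K_+-K_-$. Both $K_\pm$ are even in $\omega$ and decrease with $|\omega|$. The identity $\coth(E/2T)=2T\sum_nE/(E^2+\omega_n^2)$, with $\omega_n=2\pi nT$, gives

$$\tilde m_\sigma=-\frac T2\sum_{n=-\infty}^\infty K(\omega_n). \tag{13}$$

At $T=0$, the sum $T\sum_n$ is read as $\int{\rm d}\omega/2\pi$.

We compare these quantities with their homogeneous counterparts,

$$K^0_\pm=\int_k\hat d^{\,2}\,\frac{k^2+1\pm1}{D},\qquad K_c=\int_{k>k_0}\hat d^{\,2}\,\frac2D,\qquad D=k^2(k^2+2)+\omega^2. \tag{14}$$

We shall prove that, for all sufficiently small $\sigma$,

$$|K(0)-K_c(0)|\le\frac C{\rho^2},\qquad |K(\omega)-K_c(\omega)|\le\frac{C}{1+\rho^2\omega^2}. \tag{15}$$

#### 2.3.2. Frequencies above the infra-red scale

Assume $\omega\ge1/\rho$.

*Bounds on the resolvent.* Introduce the unprojected operators $P=(A+\omega^2B^{-1})^{-1}$ and

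$$\mathcal N=\begin{pmatrix}A&i\omega\\ i\omega&B\end{pmatrix},\qquad 
\mathcal N^{-1}=\begin{pmatrix}P&-i\omega PB^{-1}\\-i\omega B^{-1}P&B^{-1}-\omega^2B^{-1}PB^{-1}\end{pmatrix}. \tag{16}$$

Suppose $\mathcal Nz=p$ with both components of $p$ orthogonal to $\phi$. Then $z_2\perp\phi$, and $(Qz_1,z_2)$ solves the projected system. Also $\mathcal N(\phi,0)=(0,i\omega\phi)$, so $(\mathcal N^{-1})_{22}\,\phi=0$. It follows that

$$G_+=QPQ,\qquad G_-=(\mathcal N^{-1})_{22}.$$

The operator $\mathcal N$ is symmetric for the bilinear form $(p,q)=\int(p_1q_1+p_2q_2)$. Its inverse obeys

$$|(p,\mathcal N^{-1}q)|\le C\|p\|_*\|q\|_*,\qquad 
\|p\|_*=\begin{cases}\omega^{-1}\|p_1\|+\langle p_2,B^{-1}p_2\rangle^{1/2},&\omega\le4M,\\ \omega^{-1/2}\|p\|,&\omega>4M,\end{cases} \tag{17}$$

where $\|\cdot\|$ is the $L^2$ norm.

For $\omega\le4M$, the inequality $B\le A+2M$ gives

$$P^{-1}\ge A+\frac{\omega^2}{A+2M}\ge\frac{\omega^2}{\omega+2M}.$$

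Together with $\omega^2P\le B$ and the Cauchy–Schwarz inequality, this bounds each block in (16). For $\omega>4M$, replacing $B$ by $A$ in $\mathcal N$ leaves a normal operator whose eigenvalues have modulus at least $\omega$. The omitted term has norm at most $2M$, so $\|\mathcal N^{-1}\|\le2/\omega$. This proves (17).

*The homogeneous solution.* Let $a,b,c$ be the radial functions whose Fourier transforms are $\hat d$ times $(k^2+2)/D$, $k^2/D$ and $\omega/D$, respectively. When $V=0$ and $\Delta=1$, the sources $p=(d,0)$ and $p=(0,d)$ have the solutions $w=(a,-ic)$ and $w=(-ic,b)$. For either solution the following norms are at most $C$ times the entry shown.

| | $\lVert w_1\rVert+\lVert x\nabla w_1\rVert$ | $\lVert w_2\rVert+\lVert x\nabla w_2\rVert$ | $\lVert xw_2\rVert+\lVert c\rVert_{L^1}$ | $\lVert a-b\rVert$ |
|---|---|---|---|---|
| $\omega\le4M$ | $\omega^{-1}$ | $1$ | $\omega^{-1}$ | $\omega^{-1}$ |
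| $\omega>4M$ | $\omega^{-1/2}$ | $\omega^{-1/2}$ | $\omega^{-1}$ | $\omega^{-3/2}$ |

To see this, first omit the factor $\hat d$. For $\omega\le4M$, $D$ is comparable to $(k^2+\omega^2)(k^2+1)$. The derivatives of order $j\le2$ of $\hat a$ and $\hat c/\omega$ are then $O((k+\omega)^{-2-j})$, and $\hat b=(1-\omega\hat c)/(k^2+2)$. For $\omega>4M$, the derivatives of all three transforms are $O((k+\sqrt\omega)^{-2-j})$, and $\hat a-\hat b=2/D$. The entries follow from Plancherel's theorem and the inequality $\|c\|_{L^1}^2\le C\|c\|\,\|x^2c\|$.

Convolution with $d$ does not increase the $L^1$ or $L^2$ norm. Since $\|xd\|$ and $\|\nabla(xd)\|_{L^1}$ are independent of $\sigma$ in two dimensions,

$$\|x(w_j*d)\|\le\|xw_j\|+C\sup|\hat w_j|,\qquad \|x\nabla(w_j*d)\|\le\|x\nabla w_j\|+C\|w_j\| .$$

As $\sup|\hat w_2|\le C/\omega$, the table holds uniformly in $\sigma$.

*Comparison with the trap.* Choose a smooth radial function $\chi(x/\rho)$ equal to one for $|x|\le\rho/2$ and to zero for $|x|\ge\rho$. Then $\mathcal N(\chi w)=p+h$, with the residual

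$$h=-2\nabla\chi\cdot\nabla w-(\nabla^2\chi)w+V\chi w+\big(0,\,2(\Delta-1)\chi w_2\big).$$

The symmetry of $\mathcal N$ gives the exact identity

$$(p,\mathcal N^{-1}p)=(p,w)-(\chi w,h)+(h,\mathcal N^{-1}h). \tag{18}$$

The first term is $K^0_+$ for the first source and $K^0_-$ for the second.

For the last term, condition 2 implies

$$\|h_1\|\le\frac{C}{\rho^2}\big(\|w_1\|+\|x\nabla w_1\|\big),\qquad 
\|h_2\|\le\frac{C}{\rho^2}\big(\|w_2\|+\|x\nabla w_2\|\big)+\frac C\rho\|xw_2\| .$$

Because $B\ge2\Delta$ and $h$ is supported in the disc, $\langle h_2,B^{-1}h_2\rangle\le C\|h_2\|^2$. The table gives $\|h\|_*\le C/\rho\omega$ in both frequency ranges. By (17), the last term of (18) is $O((\rho\omega)^{-2})$.

After an integration by parts, the middle term is

$$(\chi w,h)=\int\big(V\chi^2+|\nabla\chi|^2\big)(w_1^2+w_2^2)+2\int(\Delta-1)\chi^2w_2^2. \tag{19}$$

The part of $\Delta-1$ linear in $x$ integrates to zero, since $\chi$ and $w_2$ are radial. The second integral is therefore at most $C\rho^{-2}\|xw_2\|^2\le C(\rho\omega)^{-2}$. For $\omega\le4M$ the first integral obeys the same bound. For $\omega>4M$ we need only its difference between the two sources. In that difference $c^2$ cancels, leaving at most $C\rho^{-2}\|a-b\|\,\|a+b\|\le C(\rho\omega)^{-2}$.

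*Removal of the condensate mode.* It remains to replace $P$ by $QPQ$. This adds

$$-2\langle d,\phi\rangle\langle\phi,Pd\rangle+\langle d,\phi\rangle^2\langle\phi,P\phi\rangle .$$

We have $\langle d,\phi\rangle\le C/\rho$ and $\langle\phi,P\phi\rangle\le\langle\phi,B\phi\rangle/\omega^2\le2M/\omega^2$. Put $q=(0,B\phi)=(0,2\Delta\phi)$, for which $\|q\|_*\le C$. Using (16) with the first source,

$$\omega|\langle\phi,Pd\rangle|=|(q,\chi w-\mathcal N^{-1}h)|\le\frac C\rho\|c\|_{L^1}+C\|h\|_*\le\frac C{\rho\omega}.$$

Both added terms are therefore $O((\rho\omega)^{-2})$.

We have shown that $K=K_+^0-K_-^0+O((\rho\omega)^{-2})$. For $\omega\le4M$ the estimate also holds for $K_+$ and $K_-$ separately. Removing the region $k<k_0$ changes $K^0_+-K^0_-$ by at most $Ck_0^2/\omega^2$, and $k_0\le C/\rho$. This proves (15) for $\omega\ge1/\rho$.

#### 2.3.3. Zero frequency

Here $G_+=QA^{-1}Q$. As $x\to0$,

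$$\int_{k>k_0}\frac{e^{ik\cdot x}}{k^2}=\frac1{2\pi}\int_{k_0|x|}^\infty\frac{J_0(y)}y\,{\rm d}y=\frac1{2\pi}\ln\frac{2e^{-\gamma}}{k_0|x|}+o(1).$$

Definitions (7) and (8) therefore give $K_+(0)=\int_{k>k_0}\hat d^{\,2}/k^2+o(1)$ as $\sigma\to0$. This step involves no gradient expansion.

For the other component,

$$G_-(0)=B^{-1}-\frac{|B^{-1}\phi\rangle\langle B^{-1}\phi|}{\langle\phi,B^{-1}\phi\rangle}.$$

Apply (18) and (19) to the scalar operator $B$, with $\hat w=\hat d/(k^2+2)$. The residual satisfies $\langle h,B^{-1}h\rangle\le C/\rho^2$, and we obtain $\langle d,B^{-1}d\rangle=K_-^0(0)+O(\rho^{-2})$.

From $B^{-1}d=\chi w-B^{-1}h$ we also have $|\langle\phi,B^{-1}d\rangle|\le(C/\rho)(1+\langle\phi,B^{-1}\phi\rangle^{1/2})$. Since $\langle\phi,B^{-1}\phi\rangle\ge1/2M$, the rank-one term is $O(\rho^{-2})$. Thus

$$K_-(0)=K^0_-(0)+O(\rho^{-2}). \tag{20}$$

The region $k<k_0$ contributes $O(\rho^{-2})$ to $K_-^0(0)$, and the first inequality in (15) follows.

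#### 2.3.4. Frequencies below the infra-red scale

We use the elementary bounds

$$0\le\frac1{k^2}-\frac{k^2+2}D\le\frac{\omega^2}{2k^4},\qquad 
0\le\int_k\Big(\frac1{k^2+2}-\frac{k^2}D\Big)\le C\omega^2\ln\frac2\omega\quad(\omega\le1), \tag{21}$$

together with $(k^2+2)/D\le C/\omega^2$ for $k<k_0$. Since $k_0$ is comparable to $1/\rho$, Sections 2.3.2 and 2.3.3 then give $K_\pm(0)-K_\pm(1/\rho)\le C$.

By monotonicity, $|K(\omega)-K(0)|\le C$ for all $0<\omega<1/\rho$. In the same range $|K_c(\omega)-K_c(0)|\le C\omega^2/k_0^2\le C$. This completes the proof of (15).

#### 2.3.5. Summation

Replacing $K$ by $K_c$ in (13) gives $-\int_{k>k_0}\hat d^{\,2}\coth(E/2T)/2E$, where $E^2=\epsilon(\epsilon+2\Delta)$ and $\epsilon=\epsilon_k$. We insert this in (5) and (6) and use

$$\frac{{\rm d}\epsilon}{E}=\frac{{\rm d}E}{\sqrt{E^2+\Delta^2}}={\rm d}\ln(\epsilon+\Delta+E).$$

This produces the two explicit terms of (10).

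At each frequency the kernel of $G_+-G_-$ is continuous, by local elliptic regularity, so $K-K_c$ has a limit as $\sigma\to0$. The bound (15) allows this limit to be taken under the sum. Hence

$$\mathcal R=4\pi T\sum_n\big[K(\omega_n)-K_c(\omega_n)\big]_{\sigma\to0}. \tag{22}$$

The term $n=0$ is at most $CT/\rho^2$. The other terms sum to at most $C\min(1/\rho,\,1/\rho^2T)$. Restoring units gives (11). ∎

## 3. Analytical results

### 3.1. The anomalous average in a harmonic trap

We now take as background the Gross–Pitaevskii ground state in an isotropic trap of frequency $\omega_\perp$. This is the leading-order background of both G1 and G2 at weak coupling. We measure lengths in units of $R=\sqrt{2\mu/m\omega_\perp^2}$ and energies in units of $\mu$. Then $\Delta=\eta^2$ and $n_c\propto\eta^2$, where

$$\alpha^2\nabla^2\eta+(1-x^2-\eta^2)\eta=0,\qquad \alpha=\frac{\hbar\omega_\perp}{2\mu}. \tag{23}$$

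We fix a point with $|x|<1$ and let $\alpha\to0$.

#### 3.1.1. The Thomas–Fermi limit

We use Theorem 2.1 and Proposition 2.1 of Ignat and Millot (2006), as restated by Gallo and Pelinovsky (2011). For small $\alpha$ the positive ground state is unique and radial. It differs from $\eta_0=\sqrt{1-x^2}$ by $O(\alpha^2)$ in $C^1$ on compact subsets of the unit disc. For $|x|\ge1$ it obeys $\eta\le C\alpha^{1/3}\exp[(1-x^2)/4\alpha^{2/3}]$.

By (23), $\nabla^2\eta/\eta$ is then bounded in $C^1$ on compact subsets, and elliptic regularity bounds $\eta$ in $C^2$ there. The maximum principle gives $\eta\le1$. Conditions 1 and 2 therefore hold with $\rho=(1-|x|)/2$ and $M$ independent of $\alpha$, so $\zeta$ is of order $\alpha$. Condition 3 will follow from the convergence of $\ell$.

*Control of the edge.* By rearrangement and uniqueness, $\eta$ decreases with radius. Comparison in (23) gives $\eta(r')\le\eta(r)e^{-(r'-r)}$ for $r'\ge r\ge2$. These two facts imply $1-F(r)\le C(1+r)\eta(r)^2$ for all $r$.

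For a function $\theta$ with angular average $\theta^0$, the condensate-weighted mean can be written, for any $0<r_1<1$, as

$$\bar\theta\equiv\frac{\int\eta^2\theta}{\int\eta^2}=\theta^0(r_1)+\int_0^\infty\big(\mathbf 1_{r>r_1}-F\big)\,\partial_r\theta^0\,{\rm d}r. \tag{24}$$

By the Cauchy–Schwarz inequality, the region $r>r_2>r_1$ contributes at most $C\|\eta\nabla\theta\|\,(\int_{r>r_2}\eta^2)^{1/2}$. The last factor vanishes when $\alpha\to0$ and then $r_2\to1$.

*Variational formula.* Put $\omega=t\hbar\omega_\perp$ and $\hat A=A/\alpha^2$. The dimensionless quantity $K_+$ of Section 2.3 is

$$K_+=\sup_z\big\{2\langle Qd,z\rangle-\langle z,\hat Az\rangle-4t^2\langle z,B^{-1}z\rangle\big\}.$$

Let $v$ be $\chi$ times the convolution of $d$ with $-(2\pi)^{-1}\ln|\cdot|$, and let $q=d-\hat Av$. Substituting $z=v+\eta\theta$ gives

$$K_+=\langle d,v\rangle+\langle q,v\rangle-2\langle d,\phi\rangle\langle\phi,v\rangle+S_\alpha(t),$$

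$$S_\alpha(t)=\sup_\theta\Big\{2\int q\eta\,(\theta-\bar\theta)-\int\eta^2|\nabla\theta|^2-4t^2\langle v+\eta\theta,B^{-1}(v+\eta\theta)\rangle\Big\}. \tag{25}$$

Only $\langle d,v\rangle$ diverges as $\sigma\to0$, and it depends on neither $\alpha$ nor $t$. The functions $v$ and $q$ are supported inside the unit disc and converge in $L^2$ as $\sigma\to0$ and $\alpha\to0$. We may therefore set $\sigma=0$ in the other terms.

Let $S_0(t)$ be the same supremum on the unit disc, with $\eta$ replaced by $\eta_0$ and $B^{-1}$ by $1/2\eta_0^2$. We show that $S_\alpha(t)\to S_0(t)$ for every $t\ge0$.

*Lower bound.* In $S_0$ it suffices to use polynomials, since any admissible $\theta$ is approximated by its dilates $\theta(\lambda x)$ with $\lambda\uparrow1$, and these by polynomials. Extend a polynomial beyond the disc and cut it off smoothly between the radii $1$ and $1+\delta$. Insert it in (25) and use $B\ge2\eta^2$. Letting $\alpha\to0$ and then $\delta\to0$ gives $\liminf S_\alpha\ge S_0$.

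*Upper bound.* By (24) and the Poincaré inequality on an interior disc, the linear term in (25) is at most $C\|\eta\nabla\theta\|$. Both quadratic terms therefore stay bounded along a sequence of near-maximizers. For smooth $y$ supported inside the disc,

$$\langle z,B^{-1}z\rangle\ge2\langle z,y\rangle-\langle y,By\rangle,\qquad \langle y,By\rangle\to2\int\eta_0^2y^2. \tag{26}$$

For $t>0$ this bounds a local mean of $\theta$. For $t=0$ we may subtract a constant from $\theta$.

A subsequence thus converges weakly in $H^1$ on every interior disc, and the means $\bar\theta$ converge by the edge estimate. The gradient term is lower semicontinuous. Optimizing over $y$ in (26) gives $\liminf\langle z,B^{-1}z\rangle\ge\int z^2/2\eta_0^2$. Hence $\limsup S_\alpha\le S_0$.

At $t=0$ this proves that $\ell$ converges to the length (7) of the Thomas–Fermi profile. In particular, condition 3 holds.

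#### 3.1.2. The cutoff

Put $s=x^2$. For the Thomas–Fermi profile, $1-F=(1-s)^2$. Consider two points at the same radius, separated by an angle $\varphi$. By (24), the isotropic part of $2\pi\Theta$ is

$$\int_0^{|x|}\frac{F^2\,{\rm d}r}{r\eta_0^2}+\int_{|x|}^1\frac{(1-F)^2\,{\rm d}r}{r\eta_0^2}=s-\frac{11}{12}-\frac12\ln[s(1-s)].$$

The remaining part is $\sum_{l\ge1}W_l(s)\cos(l\varphi)/l$, by equation (14) of Boettcher and Holzmann (2016). Here $p_\pm=(l+1\pm\sqrt{l^2+1})/2$ and

$$W_l(s)=\frac{\Gamma(p_+)\Gamma(p_-)}{\Gamma(l)}\;{}_2F_1(p_+,p_-;l+1;s)\;{}_2F_1(1-p_+,1-p_-;1;1-s).$$

We multiply by $1-s$ and subtract $-\ln|x-x'|=-\frac12\ln s+\sum_l\cos(l\varphi)/l$. In physical units the result is

$$\ln\frac\ell R=\frac s2\ln s+(1-s)\Big[s-\frac{11}{12}-\frac12\ln(1-s)\Big]+\sum_{l\ge1}\frac{(1-s)W_l(s)-1}{l}. \tag{27}$$

The cutoff energy therefore satisfies

$$\frac{E_0}{\hbar\omega_\perp}\to\kappa(x)=e^{-\gamma}\sqrt{2(1-x^2)}\,\frac R\ell,\qquad \kappa(0)=\sqrt2\,e^{11/12-\gamma}\approx1.986. \tag{28}$$

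The central value $\ell(0)=e^{-11/12}R$ also follows directly from (9).

#### 3.1.3. The discrete modes

The limiting problem is diagonalized by the hydrodynamic modes (Stringari 1996, Boettcher and Holzmann 2016),

$$\theta_{jl}=\sqrt{\frac{2j+|l|+1}\pi}\,s^{|l|/2}P_j^{(|l|,0)}(1-2s)\,e^{il\varphi},\qquad \nu_{jl}^2=2j(j+|l|+1)+|l| ,$$

whose energies are $\hbar\omega_\perp\nu_{jl}$. Expanding in these modes, we find that $4\pi[K_+(0)-K_+(\omega)]$ tends to

$$\Phi(x,t)=2\pi(1-x^2)\sum_{(j,l)\ne(0,0)}|\theta_{jl}(x)-\bar\theta_{jl}|^2\Big(\frac1{\nu_{jl}^2}-\frac1{\nu_{jl}^2+t^2}\Big). \tag{29}$$

The smearing can be removed in this sum because the last factor is at most $t^2/\nu_{jl}^4$, and the smeared Green function converges in $L^2$.

The difference $K_-(0)-K_-(\omega)$ tends to zero. Indeed, in the units of Section 2.3 it is bounded by its value at the larger frequency $\rho^{-1/2}$. That value is $O(\rho^{-1}\ln\rho)$, by Section 2.3.2 and equations (20) and (21).

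Finally, $4\pi[K_c(0)-K_c(\omega)]\to\ln(1+t^2/\kappa^2)$. All these limits are locally uniform in $t$, since the functions are monotone and the limits are continuous. The contribution of large $t$ to (22) is controlled by (15). We conclude that, uniformly in $T$,

$$\mathcal R=\frac T\Delta\sum_n\Lambda\Big(x,\frac{2\pi nT}{\hbar\omega_\perp}\Big)+o(\alpha)+O\Big(\frac{\alpha^2T}\mu\Big),\qquad \Lambda=\ln\Big(1+\frac{t^2}{\kappa^2}\Big)-\Phi. \tag{30}$$

At the trap centre only the modes with $l=0$ contribute, and $\nu_j=\sqrt{2j(j+1)}$. The weighted mean vanishes for all $j\ge1$ except the breathing mode, for which $\bar\theta_{10}=\theta_{10}(0)/3$. Set $c_1=4/9$ and $c_j=1$ for $j\ge2$. Then

$$\sum_{j=1}^J\frac{2c_j(2j+1)}{\nu_j^2}=2\ln(J+1)+2\gamma-\frac{11}6+o(1)=\ln\frac{2(J+1)^2}{\kappa(0)^2}+o(1),$$

and consequently

$$\Lambda(0,t)=\lim_{J\to\infty}\Big[\sum_{j=1}^J\frac{2c_j(2j+1)}{\nu_j^2+t^2}-\int_{\kappa(0)}^{\sqrt2(J+1)}\frac{2\nu\,{\rm d}\nu}{\nu^2+t^2}\Big].$$

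This vanishes as $t\to\infty$, as (15) requires. The mode sum thus gives an independent check of the constant in (28).

Pair the $j$th term with the interval $\sqrt2j<\nu<\sqrt2(j+1)$. For $j\ge2$ their difference is $O((j+|t|)^{-3})$, so the Matsubara sum may be performed term by term. For bounded $T/\hbar\omega_\perp$, equations (10) and (30) give

$$\frac{4\pi\hbar^2}{mT_{\rm mb}(0)}=\ln\frac{E_b}\mu+\frac{\hbar\omega_\perp}\mu\Big[Z+2\sum_{j\ge1}\frac{c_j(2j+1)}{\nu_j}f_{\rm B}(\hbar\omega_\perp\nu_j)+o(1)\Big], \tag{31}$$

$$Z=-\sqrt2-\frac56+\sqrt2\sum_{j\ge1}\Big(\frac{j+1/2}{\sqrt{j(j+1)}}-1\Big)\approx-2.074. \tag{32}$$

### 3.2. Interaction strength at zero temperature

For any regular background, equations (10) and (11) reduce at $T=0$ to

$$\frac1{T_{\rm mb}(\mathbf r)}=\frac1{T_{\rm 2b}(-\Delta(\mathbf r))}+O\Big(\frac{m\zeta}{\hbar^2}\Big). \tag{33}$$

The leading term is the relation of Lee *et al* (2002). Gies *et al* (2005) observed its local form numerically, after matching the two sides at the trap centre. Equation (33) establishes it in a trap without any matching.

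At the centre of the harmonic trap, (31) also gives the first correction:

$$T_{\rm mb}(0)=T_{\rm 2b}\big(-\mu-|Z|\hbar\omega_\perp+o(\hbar\omega_\perp)\big). \tag{34}$$

The trap raises the coupling at first order in $\hbar\omega_\perp/\mu$. Since $Z\ne0$, the order of the error in (33) cannot be improved.

### 3.3. Results at finite temperatures

*Limiting forms.* For $E_0\ll T\ll\Delta$, we may replace the square root in (10) by $\Delta$. This gives

$$X=\ln\frac{E_b}\Delta+\frac{2T}\Delta\ln\frac T{E_0}+O\Big(\frac{T^3}{\Delta^3}+\frac{E_0^2}{T\Delta}\Big). \tag{35}$$

For $E_0\ll\Delta\ll T$, we separate $2T/E$ from $\coth(E/2T)$ and use $\int_0^Y(\coth y-1/y)\,{\rm d}y/y=\ln(e^\gamma Y/\pi)+o(1)$. This gives

$$X=\ln\frac{e^\gamma E_b}{4\pi T}+\frac{2T}\Delta\ln\frac{2\Delta}{E_0}+O\Big(\frac\Delta T+\frac{\zeta^2T}\Delta\Big). \tag{36}$$

In the harmonic trap the coefficient of the large logarithm is $2T/[\mu(1-r^2/R^2)]$. The thermal suppression therefore grows away from the centre, which is the trend found numerically by Gies *et al* (2005).

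*Comparison with the Hartree–Fock spectrum.* In the form quoted by Gies *et al* (2005), the thermal term of Rajagopal *et al* (2004) is

$$-2\sum_{j\ge1}{\rm Ei}(-j\mu/T)=2\int_\mu^\infty f_{\rm B}(E)\,\frac{{\rm d}E}E .$$

The thermal term in (10) equals $2\int_{\epsilon_0}^\infty f_{\rm B}(E)\,{\rm d}\epsilon/E$, with $E<\epsilon+\Delta$. It is therefore strictly larger whenever $\mu\ge\Delta+\epsilon_0$.

For $T\ll\mu$ the Hartree–Fock term is exponentially small, whereas (35) is of order $T\ln(T/E_0)$. For $T\gg\mu=\Delta$ its leading part is $2T/\Delta$, which falls short of (36) by the factor $\ln(2\Delta/E_0)$. This confirms and quantifies the suggestion of Gies *et al* that the omitted low-lying modes lead to an underestimate of the thermal effect.

*Closing the equation for the coupling.* Let $X_0$ be the right side of (10) without $\mathcal R$. Since $\epsilon_0$ depends only on the profile $n_c$, the self-consistency condition becomes one scalar equation at each point,

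$$\Delta X_0(\Delta)=4\pi\hbar^2n_c/m. \tag{37}$$

Its solution is unique in the dilute range. The Matsubara series gives

$$\frac{\partial}{\partial\Delta}\frac{\Delta\coth(E/2T)}{E}=2T\sum_n\frac{\epsilon^2+\omega_n^2}{(E^2+\omega_n^2)^2}\ge\frac{\epsilon^2}{E^3},$$

and $\int_0^\infty(1/E-\epsilon^2/E^3)\,{\rm d}\epsilon=2$. Hence

$$\frac{\partial(\Delta X_0)}{\partial\Delta}\ge\ln\frac{E_b}{\Delta+\epsilon_0+E_0}-2 .$$

The left side of (37) thus increases strictly from zero for as long as $\Delta+\epsilon_0+E_0<e^{-2}E_b$.

*Limit on the size of the condensate.* Let $\lambda_T^2=2\pi\hbar^2/mT$. A self-consistent solution has $n_c\lambda_T^2=\Delta X/2T$. For $\Delta\le T$, the separation used for (36) gives

$$n_c\lambda_T^2=\ln(\rho/\xi)+O(1), \tag{38}$$

with a remainder bounded in terms of $M$ and $E_b/T$. At fixed temperature and condensate density, such a solution can therefore be regular over at most a constant times $\exp(n_c\lambda_T^2)$ healing lengths. This is the counterpart, within gapless HFB theory, of the theorem of Hohenberg (1967).

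## 4. Discussion

We have reduced the many-body T-matrix of a trapped two-dimensional condensate to a single integral. Up to the error (11), the whole non-local effect of the trap is contained in the length $\ell(\mathbf r)$, which follows from the condensate density alone. Neither a fitted coupling nor a diagonalization is needed. For the harmonic trap, equation (30) also resolves the range $T\lesssim\hbar\omega_\perp$, where individual modes matter.

The result has three limitations. First, it applies to every self-consistent G1 or G2 solution that meets the conditions of Section 2.2.2, but we have not proved that such solutions exist. We verified the conditions for the Gross–Pitaevskii background, and equations (27)–(32) and (34) refer to that background. Second, the expansion requires a condensate many healing lengths across and is not uniform at its edge. We therefore claim no numerical accuracy for the small sample of Gies *et al* (2005).

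Third, we have evaluated the HFB theory, which is itself an approximation. The infra-red logarithm represents phase fluctuations kept to second order. Once $\ln(\rho/\xi)$ is comparable to the total phase-space density, a quasicondensate description is required (Al Khawaja *et al* 2002, Mora and Castin 2003). For a true condensate, equation (10) gives the gapless HFB coupling with the phonon contribution included at every temperature.
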